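\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{CHAOS WITHOUT THRESHOLD AND MULTIPLE HUMP SOLITONS IN THE
INTERACTION OF ION ACOUSTIC AND ELECTROMAGNETIC WAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it
We study the stationary subsonic propagation of coupled electromagnetic and
ion acoustic waves in an overdense plasma. Rizzato, Lopes and Chian
(Phys. Rev. E {\bf 55}, 3423 (1997)) found numerically an adiabatic regime
with single hump solitons, ending in a transition to chaos. Here we prove, for
the full equations and at every subsonic speed, that single hump solitons can
exist at most at isolated laser frequencies. At all other frequencies close
enough to the plasma frequency the Poincar\'e map has a horseshoe, so chaos
has no threshold. Solitons with any number $n\ge2$ of humps exist at
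frequencies accumulating at the plasma frequency. In an explicit range of Mach
numbers, which includes the one simulated, we obtain the exponentially small
splitting of the separatrices with a provably nonzero coefficient. In this
range no single hump soliton exists near the plasma frequency.
}

\medskip
{\scriptsize PACS: 52.35.Mw; 52.35.Sb; 05.45.-a}
\end{abstract}
\maketitle

\section{Introduction}

A laser pulse whose frequency lies below the plasma frequency can still move
through a plasma, provided that its ponderomotive force digs a cavity which
moves with it. At speeds comparable to the ion acoustic speed, both ion inertia
and charge separation affect the cavity. The stationary wave is then governed
by two coupled oscillators, one for the laser envelope and one for the
electrostatic potential. Solitary solutions of this system were obtained by
approximate methods in Refs.~\cite{rao83,rao84}. At small amplitudes the system
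takes a H\'enon--Heiles form, whose known integrable cases are supersonic
\cite{rao98}.

Rizzato, Lopes and Chian \cite{riz97} integrated the full equations in the
subsonic range. Just below the plasma frequency they found an adiabatic regime,
with regular Poincar\'e maps and single hump solitons. At a lower frequency,
which they estimated analytically, they found a transition to chaos. They saw
no double hump solitons, and attributed this to the transition. We know of no
proof, for the full equations, either of chaos or of the existence of moving
subsonic solitons.

General theory suggests that the adiabatic regime deserves a closer look. The
unperturbed plasma is a saddle-center, and the separatrices of such a point
usually split by an exponentially small amount when the two time scales
separate \cite{pom88,ami91,lom00}. The splitting is proportional to a Stokes
constant. This constant can vanish \cite{tov06,bar26}, and proofs that it does
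not often need a computer \cite{bal23a}. There are also equations in which the
soliton reappears along an infinite sequence of parameters \cite{bal24}. Near
an existing homoclinic loop, chaos and cascades of multiple loops are well
understood \cite{ler91,mie92}. Less is known when there is no loop to start
from. Bound states of several humps have been constructed by formal asymptotics
\cite{cal97}. Multiple loops to small periodic orbits, though not to the
equilibrium itself, are obtained in Ref.~\cite{jez14}. The rigorous work
closest to ours concerns the three body problem \cite{bal23b}, where double
loops exist along a sequence of mass ratios and horseshoes exist on nearby
energy levels.

We show here that the adiabatic regime is neither regular nor filled with single
hump solitons. Over the whole overdense range, such solitons can occur at most
at isolated frequencies. For Mach numbers above a bound close to $1/\sqrt3$
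these frequencies are at most finite in number. Near the plasma frequency,
every frequency without a single hump soliton has a horseshoe, on the very
energy surface examined in Ref.~\cite{riz97}. Double hump solitons, and
solitons with any larger number of humps, exist arbitrarily close to the plasma
frequency. All nonlinearities are retained and no numerical input is used. The
precise statements are labeled (I)--(V) below.

In \S II we set up the model and derive the results that hold at all
frequencies. In \S III we calculate the splitting, in \S IV we construct the
Poincar\'e map and obtain chaos and solitons from it, and \S V contains our
conclusions.

\section{The Basic Theory}

\subsection{Preliminary Remarks}

We use the normalizations of Ref.~\cite{riz97}. Thus $\psi$ is the laser
envelope, $u=-\Phi$ is minus the electrostatic potential, $M$ is the Mach
number, $\Delta=\omega^2/\omega_{pe}^2$ and $\beta=c^2/v_{te}^2$. With primes
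denoting derivatives in the comoving coordinate $\xi$, the equations are
\begin{equation}
\beta\psi''=\Big({n_e\over\gamma}-\Delta\Big)\psi,\qquad u''=n_i-n_e,
\label{model}
\end{equation}
where
\[
\gamma=\sqrt{1+\psi^2},\quad p=\beta(\gamma-1),\quad n_e=e^{-u-p},\quad
n_i={M\over\sqrt{M^2+2u}} .
\]
We assume $0<M<1$, $0<\Delta<1$, $\beta\ge1$ and $u>-M^2/2$. The parameters
$M$ and $\beta$ are fixed, and all constants may depend on them.

Equations (\ref{model}) are invariant under $\xi\to-\xi$ and under
$\psi\to-\psi$. With $\rho=\beta\psi^2/2$, they conserve
\begin{equation}
E={\beta^2\psi'^2\over2}-{u'^2\over2}+U(u,\rho),\qquad
U=\Delta\rho+M\sqrt{M^2+2u}+n_e-1-M^2,
\label{energy}
\end{equation}
because $U_\rho=\Delta-n_e/\gamma$ and $U_u=n_i-n_e$. We always work on the
surface $E=0$, which is the surface $H=1+M^2$ of Ref.~\cite{riz97}.

A {\it soliton} is a nonzero solution that tends to the origin of phase space as
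$\xi\to\pm\infty$. Its {\it humps}, or crests, are the local maxima of
$|\psi|$. The eigenvalues at the origin are $\pm\kappa$ and $\pm i\Omega$, with
\[
\kappa^2=(1-\Delta)/\beta,\qquad \Omega^2=M^{-2}-1 .
\]
The center manifold is the plane $\psi=\psi'=0$, which near the origin is filled
with periodic orbits. A soliton must therefore lie on the one-dimensional
unstable manifold. By symmetry we need only the branch that starts with
$\psi>0$, which we call the unstable separatrix. Its image under $\xi\to-\xi$
is the stable separatrix.

\subsection{The First Crest at Arbitrary Frequency}

The quantity $U_u(u,0)=n_i-e^{-u}$ has the sign of the convex function
$e^{2u}-1-2u/M^2$, whose zeros are $0$ and a number $u_*>0$. Two facts follow.

(a) For $u>u_*$ one has $u''\ge n_i-e^{-u}>0$. Hence, once the unstable
separatrix enters this region, it keeps $u'>0$ and $u\to\infty$. This is the
escape to the vacuum state observed in Ref.~\cite{riz97}.

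(b) If $u\le u_*$, $\psi\ne0$ and $\psi'=0$, then $\psi\psi''<0$. Otherwise
$U_\rho\le0$ at that point. Since $U_\rho$ increases strictly with $\rho$, we
would have $U(u,\rho)<U(u,0)\le0$, whereas Eq.~(\ref{energy}) gives
$U=u'^2/2$.

A soliton satisfies $u\le u_*$ by (a). By (b), $|\psi|$ then has no positive
local minimum, so consecutive humps have opposite signs.

We now follow the unstable separatrix while $\psi'>0$. At first
$u\simeq\rho/(\Omega^2+4\kappa^2)>0$. The function
$J=u'^2/2-U(u,\rho)+U(0,\rho)$ starts from zero and obeys
\[
J'=(e^{-u}-1)\,e^{-p}p',
\]
so it is negative as long as $u$ has been positive. Since $J\ge0$ at $u=0$, the
potential cannot return to zero. In particular the solution does not become
singular.

Suppose that $\psi'>0$ for all $\xi$. If $u$ or $\psi$ tended to infinity, then
$n_e/\gamma\to0$ and $\psi''$ would eventually stay below a negative constant,
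which is impossible. So $\psi$ is bounded and $0<u\le u_*$. The second
derivatives, and hence the first, are bounded too. The limit set of the
trajectory then contains a solution with $\psi$ constant and positive, which
contradicts (b). Thus $\psi'$ has a first zero.

At this zero $\psi''<0$. For $u\le u_*$ this is (b). For $u>u_*$, the equality
$\psi''=0$ together with (a) would give
$\beta\psi'''=-u'n_e\psi/\gamma<0$, and $\psi'$ would already be negative just
before. The separatrix therefore has a nondegenerate first crest for every
$\Delta$. We define
\begin{equation}
D(\Delta)=u'\ \ \hbox{at the first crest}.
\end{equation}
The unstable manifold depends analytically on $\Delta$, so by the implicit
function theorem $D$ is real analytic on all of $(0,1)$.

If $D=0$, the solution is even about the crest and is a single hump soliton.
Conversely, a positive single hump soliton and its reflection about the crest
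both coincide with the unstable separatrix, so that $D=0$.

It remains to see that $D\ne0$ for small $\Delta$. Consider a single hump
soliton with a crest of height $\psi_0$ at $\xi=0$. There $n_e/\gamma<\Delta$,
that is, $\gamma e^p>e^{-u_*}/\Delta$, so $\psi_0$ is large when $\Delta$ is
small. Since $\psi''\ge-\Delta\psi_0/\beta$, we have $\psi\ge\psi_0/2$ for
$0\le\xi\le\sqrt{\beta/\Delta}$. On this interval $n_e$ is small and
$u''\ge n_i(u_*)/2$. At its end $u\ge n_i(u_*)\beta/4\Delta>u_*$, a
contradiction. An analytic function that is not identically zero has isolated
zeros, and we conclude:

\medskip
\noindent{\bf (I)} {\it For all $M$ and $\beta$, every soliton without nodes
has a single hump, and the values of $\Delta$ that admit such a soliton have no
accumulation point in $[0,1)$.}

\subsection{Adiabatic Scaling}

To examine the remaining endpoint $\Delta=1$ we introduce
\begin{equation}
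\eps={1\over\nu}={\kappa\over\Omega}
=\sqrt{M^2(1-\Delta)\over\beta(1-M^2)},\qquad
b={2\over1+(1+1/\beta)\Omega^2}\in(0,2),
\end{equation}
and set
\[
x=\kappa\xi,\qquad \psi=\sqrt{2b}\,\Omega^2\eps\,a,\qquad
u=b\beta\Omega^2V,\qquad W=\eps^2a^2={\rho\over b\beta\Omega^4}.
\]
With dots denoting derivatives in $x$, Eqs.~(\ref{model}) become exactly
\begin{equation}
\eps^2\ddot V+V=f,\qquad \eps^2(\ddot a-a)=-qa .
\label{scaled}
\end{equation}
Here $f=F/b\beta\Omega^4$ and $q=Q/\beta\Omega^2$, where
$F=\Omega^2u+n_i-n_e$ and $Q=1-n_e/\gamma$. Both $f$ and $q$ are analytic in
$(V,W)$ near zero and independent of $\eps$. Up to terms of second order,
\begin{equation}
f=W+\cdots,\qquad q=bV+(2-b)W+\cdots .
\label{fq}
\end{equation}
The adiabatic soliton of Ref.~\cite{riz97} corresponds to $V=W$ and
$a=\sech x$.

\section{Splitting of the Separatrices}

\subsection{A Convergent Expansion}

Expansions in powers of $\sech^2x$ are usually ordered by powers of $\eps$, and
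then diverge \cite{pom88}. We shall instead keep the exact dependence of each
coefficient on $\eps$. The series then converges and represents the stable
separatrix up to its crest. Put
\[
t=\eps^2\sech^2x,\qquad V=\sum_{k\ge1}V_kt^k,\qquad
a=A\sech x,\qquad A=\sum_{k\ge0}A_kt^k,
\]
so that $W=tA^2$. For any series, a subscript $k$ denotes the coefficient of
$t^k$. Since $\eps^2d^2t^n/dx^2=4n^2\eps^2t^n-2n(2n+1)t^{n+1}$,
Eqs.~(\ref{scaled}) read, for $k\ge1$ and with $d_k=1+4k^2\eps^2$,
\begin{align}
d_kV_k-(2k-2)(2k-1)V_{k-1}&=f_k,\label{recV}\\
2k(2k-1)A_{k-1}-4k(k+1)\eps^2A_k&=(qA)_k.\label{recA}
\end{align}
These relations also make sense at $\eps=0$, and we solve them uniformly for
small $\eps\ge0$.

Let $L$ be a large number, with $L\eps^2$ small. Define
\[
c_k={(2k-1)!\over4^k\,k!^2}\sim{k^{-3/2}\over2\sqrt\pi},\qquad
g_k=\prod_{j=2}^k{4j^2+L\over d_j},
\]
and the two weights
\begin{equation}
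w_k=4c_kg_k\quad(k\ge1),\qquad
\sigma_k=4Lc_kg_{k-1}={Ld_k\over4k^2+L}\,w_k\le w_k\quad(k\ge2).
\label{weights}
\end{equation}
Note that $w_1=1$. For a series $G$ without constant term let
$\|G\|=\sup|G_k|/w_k$. If $G$ starts at $t^2$, let also
$[G]=\sup|G_k|/\sigma_k\ge\|G\|$. The factors of $g_k$ increase with $j$, so
$g_jg_{k-j}\le g_{k-1}$. Moreover $\sum_{j=1}^{k-1}c_jc_{k-j}=O(c_k)$. Hence
\begin{equation}
\|GH\|\le[GH]\le{C\over L}\,\|G\|\,\|H\|,
\label{product}
\end{equation}
with an absolute constant $C$.

Our unknowns are $\hat V=V-V_1t$ and $\hat A=A-A_0$. Consider first the linear
problems obtained from Eqs.~(\ref{recV}) and (\ref{recA}) for $k\ge2$, with a
given right hand side $G_k$ and with the term $6V_1$ absorbed in $G_2$. The
weights satisfy
\[
d_kw_k-(2k-2)(2k-1)w_{k-1}=\sigma_k,
\]
so induction in the first problem gives
\begin{equation}
\|\hat V\|\le[G].
\label{linV}
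\end{equation}
For the second problem, Eq.~(\ref{weights}) gives
\begin{equation}
2k(2k-1)\sigma_k-4k(k+1)\eps^2\sigma_{k+1}
=w_k\Big({2k(2k-1)L\over4k^2+L}(1-L\eps^2)-{2kL\eps^2\over k+1}\Big)
\ge11w_k,
\label{super}
\end{equation}
because the first fraction is at least $12L/(16+L)$ for $k\ge2$. When $\eps>0$,
put
\[
e_k=\prod_{j=1}^k{2(j+1)\eps^2\over2j-1}\sim{\rm const}\times k^{3/2}\eps^{2k},
\]
and choose the solution with $e_kA_k\to0$, namely
\[
e_{k-1}A_{k-1}=\sum_{j\ge k}{e_{j-1}G_j\over2j(2j-1)} .
\]
By Eq.~(\ref{super}) the $j$th term has modulus at most
$\|G\|(e_{j-1}\sigma_j-e_j\sigma_{j+1})/11$. These bounds telescope, and
\begin{equation}
[t\hat A]\le\|G\|/11 .
\label{linA}
\end{equation}
When $\eps=0$ the problem is diagonal, and Eq.~(\ref{linA}) follows directly
from Eq.~(\ref{super}).

For the nonlinear problem we use the norm $\max(\|\hat V\|/3,[t\hat A])$ and a
ball of small radius $\eta$. In this ball $\|\hat A\|\le L\eta$. The equations
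with $k=1$ are
\[
V_1=A_0^2/d_1,\qquad 2A_0-8\eps^2A_1=(b/d_1+2-b)A_0^3 .
\]
They determine $A_0$ and $V_1$ as $1+O(L\eps^2)$, with Lipschitz constants
$O(L\eps^2)$ on the ball. By Eq.~(\ref{fq}), the right hand sides of the two
linear problems are then
\begin{equation}
2t\hat A+R^{(1)}\qquad\hbox{and}\qquad b\hat V+(6-2b)t\hat A+R^{(2)} .
\label{sources}
\end{equation}
Each remainder consists of $O(L\eps^2)$ corrections to the coefficients
displayed, and of a convergent series of monomials $t^i\hat V^j\hat A^l$. In
these monomials either $i+j\ge2$, or $i+j=1$ and $j+l\ge2$. By
Eq.~(\ref{product}),
\[
[t^i\hat V^j\hat A^l]\le(C/L)^{i+j-1}(3\eta)^j(C\eta)^l .
\]
So $[R^{(1)}]$ and $\|R^{(2)}\|$ are $O(\eta^2+1/L+L\eps^2)$. Applying the same
inequality to differences gives Lipschitz constants $O(\eta+1/L+L\eps^2)$.

By Eqs.~(\ref{linV}) and (\ref{linA}), the terms displayed in
Eq.~(\ref{sources}) define a linear map of norm at most
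$\max\{2/3,(6+b)/11\}\le8/11$. Choose $\eta$ small, then $L$ large, then $\eps$
small. The full map is then a contraction of the ball into itself, and its
fixed point solves Eqs.~(\ref{recV}) and (\ref{recA}). From now on $\eta$ and
$L$ are fixed.

\subsection{The Splitting}

Every factor of $g_k$ is at most $\eps^{-2}$. Therefore
$A_k\eps^{2k}=O(\eps^2k^{-3/2})$ for $k\ge1$, and
$V_k\eps^{2k}=O(\eps^4k^{-3/2})$ for $k\ge2$. The series converge for
$|t|\le\eps^2$ and give a decaying solution on $x>0$. This is the stable
separatrix, which we mark with a subscript $s$. Uniformly for $x\ge0$,
\begin{equation}
a_s=[1+O(\eps^2)]\sech x,\qquad V_s=\eps^2[1+O(\eps^2)]\sech^2x .
\label{sep}
\end{equation}
By Eq.~(\ref{scaled}) and an integration from infinity, $\ddot a_s$ and
$\dot a_s$ differ from the corresponding derivatives of $\sech x$ by
$O(\eps^2e^{-x})$.

Slopes at $x=0$ are determined by the late coefficients. As $x\to0^+$ one has
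$\sum k^{-1/2}\sech^{2k}x\sim\sqrt\pi/x$. Hence, if
$k^{3/2}G_k\eps^{2k}\to\lambda$,
\begin{equation}
\dot G=-2\tanh x\sum_k kG_kt^k\longrightarrow-2\sqrt\pi\,\lambda .
\label{abel}
\end{equation}
Our choice $e_kA_k\to0$ thus means $\dot a_s(0)=0$. The estimates above give
$\dot a_s<0$ for $x>0$, so $x=0$ is the mirror image of the first crest.

To find the slope of $V$, let $h_k=(2k-1)!/(d_1\cdots d_k)$. Summing
Eq.~(\ref{recV}) gives
\begin{equation}
\lim_{k\to\infty}{V_k\over h_k}=\sum_{k\ge1}{f_k\over d_kh_k}\equiv\Theta_\eps .
\label{theta}
\end{equation}
Here $f_k=O(\sigma_k)$ for $k\ge2$, and $w_k/h_k=d_1\prod_{j=2}^k(1+L/4j^2)$ is
bounded. By Eq.~(\ref{weights}) the terms of the sum are $O(k^{-2})$, uniformly
in $\eps$. Euler's product for the hyperbolic sine gives
\[
h_k\eps^{2k}=c_k\prod_{j=1}^k\Big(1+{\nu^2\over4j^2}\Big)^{-1}
\sim{k^{-3/2}\over2\sqrt\pi}\,{\pi\nu\over2\sinh(\pi\nu/2)},
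\]
and Eq.~(\ref{abel}) yields the exact relation
\begin{equation}
\dot V_s(0)=-{\pi\nu\,\Theta_\eps\over2\sinh(\pi\nu/2)} .
\label{slope}
\end{equation}

As $\eps\to0$, each $A_k$ and $V_k$ stays bounded. Any coefficientwise limit
lies in the ball for $\eps=0$ and solves the recurrences, so it is the unique
fixed point there. By dominated convergence,
\begin{equation}
\Theta_\eps\longrightarrow\Theta(M,\beta)=
\sum_{k\ge1}{f_k\over(2k-1)!}\Big|_{\eps=0}.
\label{stokes}
\end{equation}
This is the Stokes constant, in the late term form familiar from other
equations \cite{pom88,bar26}. The contraction and the bound $O(k^{-2})$ hold
uniformly for complex $M$ near any point of $(0,1)$, so $\Theta$ is analytic in
$M$. Since $D=-\kappa b\beta\Omega^2\dot V_s(0)$, we have shown:

\medskip
\noindent{\bf (II)} {\it For all $M$ and $\beta$, as $\Delta\to1$,}
\begin{equation}
D=\pi b\beta\Omega^3\,[\Theta+o(1)]\,
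\exp\Big(-{\pi\over2M}\sqrt{\beta(1-M^2)\over1-\Delta}\,\Big).
\label{split}
\end{equation}

\subsection{The Sign of the Stokes Constant}

Positivity has been used to show that a Stokes constant does not vanish in other
problems, such as the H\'enon map \cite{gel01}. It is not apparent here,
because the expansions of $n_e$, $n_i$ and $\gamma$ alternate in sign. It
appears when the density depletions $N=1-n_e$ and $I=1-n_i$ are used as
variables. We assume
\begin{equation}
3M^2-1\ge{7(1-M^2)^2\over\beta},
\label{cond}
\end{equation}
where the right hand side is needed to control the relativistic terms. Put
$m=1-M^2$ and $\mu=m/\beta\le2/3$.

Set $\eps=0$ and regard all quantities as formal series in $t$.
Equation (\ref{recV}) becomes
\[
I=N+Y,\qquad Y_k=\Omega^2(2k-2)(2k-1)u_{k-1}.
\]
The definitions of the densities give $u=M^2(I+K)$ and $u+p=N+\Lambda$, where
\[
K=\sum_{j\ge2}{j+1\over2}I^j,\qquad \Lambda=\sum_{j\ge2}{N^j\over j}.
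\]
Together with $\gamma=1+p/\beta$, these relations imply
\begin{equation}
\begin{aligned}
mN&=p+M^2Y+M^2K-\Lambda, &\qquad p&=\rho-p^2/2\beta,\\
Q&=N+(p-pQ)/\beta, & F&=p+K-\Lambda .
\end{aligned}
\label{ident}
\end{equation}

Let $\rho$ be any series without constant term, and let $u$ be determined from
it by Eq.~(\ref{recV}). We claim that if $\rho_1,\dots,\rho_k\ge0$, then
\begin{equation}
u_j\ge0,\qquad |p_j|\le mN_j,\qquad 0\le Q_j\le\tfrac83N_j,\qquad F_j\ge0
\qquad(j\le k).
\label{claim}
\end{equation}
Assume this for $j<k$, and put $B=(N^2)_k\ge0$. Then $Y_k\ge0$, and
$I_j\ge N_j\ge0$ for $j<k$. The numbers $M^2(j+1)/2-1/j$ are positive for
$j\ge2$, so by Eq.~(\ref{cond})
\[
(M^2K-\Lambda)_k\ge\tfrac12(3M^2-1)B\ge\tfrac72m\mu B .
\]
Since $|(p^2)_k|\le m^2B$, we also have $p_k\ge-m\mu B/2$. By
Eq.~(\ref{ident}), both $mN_k$ and $F_k$ are therefore at least
\[
p_k+\tfrac72m\mu B\ge3m\mu B .
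\]
This gives $F_k\ge0$, $N_k\ge3\mu B$ and $|p_k|\le mN_k$, and then $I_k\ge0$
and $u_k\ge0$. Finally $|(pQ)_k|/\beta\le\frac83\mu B$, so that
\[
Q_k\ge\big(3-\tfrac\mu2-\tfrac83\big)\mu B\ge0,\qquad
Q_k\le\big(1+\mu+\tfrac89\big)N_k\le\tfrac83N_k .
\]
This proves Eq.~(\ref{claim}).

Next we show that all $A_k$ are nonnegative. We have $A_0=1$. Let $k\ge2$ and
suppose $A_0,\dots,A_{k-2}\ge0$. The coefficient $A_{k-1}$ enters $W_k$ and
$V_k$ with a factor $2$, $q_k$ with a factor $4$, and $(qA)_k$ with a factor
$6$. By Eq.~(\ref{recA}), $[2k(2k-1)-6]A_{k-1}$ equals the value that $(qA)_k$
takes when $A_{k-1}$ is replaced by zero. After this replacement
$\rho_1,\dots,\rho_k\ge0$, so that value is nonnegative by Eq.~(\ref{claim}).
Hence $A_{k-1}\ge0$.

It follows that Eq.~(\ref{claim}) holds at all orders. Every term in
Eq.~(\ref{stokes}) is then nonnegative, and the first is $1$. Combining this
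with (I), (II) and the analyticity of $\Theta$, we obtain:

\medskip
\noindent{\bf (III)} {\it Under condition (\ref{cond}) one has $\Theta\ge1$.
For each $\beta$, any zeros of $\Theta$ in $0<M<1$ are isolated. Whenever
$\Theta\ne0$, solitons without nodes exist for at most finitely many $\Delta$
in $(0,1)$, and so for no $\Delta$ close to $1$.}
\medskip

Condition (\ref{cond}) holds for $M\ge0.8$ at every $\beta\ge1$, and for
$M\ge0.59$ at $\beta=100$. It covers the case $M=0.9$, $\beta=100$ of
Ref.~\cite{riz97}.

\section{Chaos and Solitons in the Adiabatic Regime}

\subsection{From a Crest to a Node}

In this section $M$ and $\beta$ are again arbitrary, and $\eps$ is small. We
measure the departure from adiabatic motion by
\[
y=V/\eps^2-a^2,\qquad z=y+i\eps\dot y .
\]
Equations (\ref{scaled}) and the condition $E=0$ become
\begin{gather}
\ddot a=a-2a^3-bay+\eps^2{\cal O}_3,\qquad
\dot z=-i\nu z+i\eps\,{\cal O}_2,\label{flow}\\
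\dot a^2-a^2+a^4-\tfrac b2|z|^2+\eps\,{\cal O}_3=0 .\label{level}
\end{gather}
Here ${\cal O}_n$ denotes a real analytic function of
$(a,\dot a,y,{\rm Im}\,z)$ that vanishes to order $n$ at the origin. On bounded
sets it is bounded with its derivatives, uniformly in $\eps$. The functions in
Eq.~(\ref{flow}) do not involve ${\rm Im}\,z$. Integrating from infinity
therefore gives $z_s=O(\eps e^{-2x})$. By Eq.~(\ref{slope}),
\begin{equation}
{\rm Im}\,z_s(0)=-\delta,\qquad
\delta={\pi\nu^2\,\Theta_\eps\over2\sinh(\pi\nu/2)} .
\label{delta}
\end{equation}
Thus $\delta$ is exponentially small, and it vanishes exactly when $D$ does.

On the crest section $\dot a=0$, $a\simeq1$, Eq.~(\ref{level}) determines $a$
smoothly from $z$. On the node section $a=0$, $\dot a<0$, the energy determines
$\dot a$ from $z$. So $z$ is a coordinate on both. Start at a crest with
$z=z_s(0)+Z_0$, where $0<r=|Z_0|\le\eps^2$. We shall show that $a$ decreases to
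a node at $x=X$, where $z$ takes a value $\Pi$, and that
\begin{equation}
X=\ln{\ell\over r}+O(\eps),\qquad \Pi=Z_0\,e^{-i\nu X}[1+O(\eps)],\qquad
\ell=\sqrt{32/b}.
\label{pass}
\end{equation}
This is the logarithmic twist of a saddle-center \cite{ler91,mie92}, with
errors that are uniform in the adiabatic limit.

Let $Z=z-z_s$. The rotation term in Eq.~(\ref{flow}) does not change $|Z|$. On
any fixed interval $[0,x_0]$, Gronwall's inequality thus keeps the trajectory
within $O(r)$ of the separatrix, and $Z=Z_0e^{-i\nu x}+O(\eps r)$. Also
$\dot a<0$ on $(0,x_0]$, since $\dot a(0)=0$ and $a$ is close to $\sech x$
together with two derivatives.

For larger $x$ put $S=a-\dot a$ and $P=a+\dot a$. Consider the convex cone
$0<S\le S_1$, $|z|\le4S/\sqrt b$, with $S_1$ small and fixed. Divide
Eq.~(\ref{level}) by $S^2$ and solve it for $P/S$. In the cone this gives
\begin{equation}
P=-{b|z|^2\over2S}+O(S^2),
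\label{branch}
\end{equation}
with bounded first derivatives. We fix $x_0$ so large that both trajectories
are in the cone at $x_0$, and on this branch. The functions $\dot S+S$ and
$\nu(\dot z+i\nu z)$ of $(S,z)$ are $O(S^2)$, with gradients $O(S)$. So, while
the trajectory stays in the cone, $S$ decreases and is comparable to $e^{-x}$.
The difference $\tilde S=S-S_s$ then satisfies
\[
|\dot{\tilde S}+\tilde S|+\nu|\dot Z+i\nu Z|\le Ce^{-x}(|\tilde S|+|Z|).
\]
The coefficient is integrable, so $|\tilde S|+|Z|=O(r)$. A second integration
gives
\begin{equation}
S=4e^{-x}[1+O(\eps^2+e^{-2x}+rx)],\qquad
z=Z_0e^{-i\nu x}+O(\eps r+\eps e^{-2x}).
\label{cone}
\end{equation}

Since $S$ decays and $|z|$ does not, the trajectory must reach the side of the
cone. By Eq.~(\ref{branch}), $\dot a=(P-S)/2$ is negative throughout the cone,
and $a=(P+S)/2$ is negative on its side. So there is exactly one node on the
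way, at which $S=\sqrt{b/2}\,|z|\,[1+O(S)]$. By Eq.~(\ref{cone}), $e^{-X}$ is
comparable to $r$. The relative errors in Eq.~(\ref{cone}) are then $O(\eps)$,
and Eq.~(\ref{pass}) follows.

The map $\Pi$ is smooth, being a flow map between transverse sections. It is
one-to-one, since the crest is the first zero of $\dot a$ on the backward
trajectory. It extends continuously by $\Pi=0$ at $Z_0=0$. By invariance of
domain and Eq.~(\ref{pass}), its image contains the disk $|z|<\eps^2/2$.

\subsection{The Poincar\'e Map}

The symmetry $(x,a)\to(-x,-a)$ acts on the node section as $z\to\bar z$. If we
identify crests of opposite sign, the map from one crest to the next is
therefore
\begin{equation}
T(z)=\overline{\Pi^{-1}\big(\overline{\Pi(z)}\big)} .
\label{defT}
\end{equation}
The Poincar\'e map plotted in Ref.~\cite{riz97} is $T^2$.

Suppose that $\delta\ne0$, and use the coordinate
$\zeta=[z-{\rm Re}\,z_s(0)]/\delta$ on the crest section. The stable separatrix
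is then at $\zeta=-i$, and the unstable one is at $\zeta=i$. For
$0<|\zeta+i|\le3$, Eq.~(\ref{pass}) gives
\begin{equation}
\Pi=\delta(\zeta+i)e^{-i\nu X}[1+O(\eps)],\qquad
T(\zeta)=i+(\zeta+i)e^{-i\nu(X+\tilde X)}[1+O(\eps)].
\label{map}
\end{equation}
The transit lengths $X$ and $\tilde X=X+O(\eps)$ are continuous in $\zeta$ and
$\nu$, and
\begin{equation}
\nu X=\theta-\nu\ln{|\zeta+i|\over2}+O(1),\qquad
\theta=\nu\ln{\ell\over2|\delta|}.
\label{phase}
\end{equation}
On the scale of the splitting the shear is of order $\nu$, so it grows as the
adiabatic limit is approached.

We turn this shear into a horseshoe by the method of crossing paths
\cite{ken01}. The set
\[
{\cal R}=\{{\rm Re}\,\zeta>0,\ \ 1.5\le|\zeta+i|\le2.5,\ \
1.4\le|\zeta-i|\le2.6\}
\]
is a compact curvilinear rectangle, with the two distances as coordinates. Call
a path in ${\cal R}$ a {\it crossing} if it joins the sides $|\zeta+i|=1.5$ and
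$|\zeta+i|=2.5$. By Eq.~(\ref{map}), $T({\cal R})$ lies in the annulus
$1.4<|\zeta-i|<2.6$. A continuous argument of $T(\zeta)-i$ on ${\cal R}$ is
\[
\vartheta=2\nu\ln{|\zeta+i|\over2}-2\theta+O(1).
\]
Along every crossing, $\vartheta$ covers one and the same interval of length
$2\nu\ln(5/3)-O(1)$. For large $\nu$ this interval contains at least $\nu/7$ of
the intervals $|\vartheta-2\pi l|\le\pi/2$, with $l$ an integer. While
$\vartheta$ runs through one of them, $T(\zeta)$ moves in the right half of the
annulus from $|T(\zeta)+i|\le0.6$ to $|T(\zeta)+i|\ge3.4$. Part of this image
is again a crossing.

For these values of $l$ define the disjoint compact sets
\[
{\cal R}_l=\{\zeta\in{\cal R}:\ T(\zeta)\in{\cal R},\
|\vartheta-2\pi l|\le\pi/2\}.
\]
We have shown that every crossing has, in each ${\cal R}_l$, a subpath whose
image is a crossing. By induction and compactness, every doubly infinite
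sequence of these sets is followed by some orbit. So $T$ has a compact
invariant set that factors onto the full shift on at least $\nu/7$ symbols.

By the variational principle this set carries an ergodic measure of positive
entropy. Katok's theorem \cite{kat80} states that a $C^2$ diffeomorphism of a
compact surface has hyperbolic horseshoes in every neighborhood of the support
of such a measure. It applies here because the restriction of $T$ to a disk
containing ${\cal R}$ extends to a diffeomorphism of the sphere. A horseshoe
excludes any nonconstant analytic invariant of the map \cite{mos73}. We have
proved:

\medskip
\noindent{\bf (IV)} {\it For all $M$ and $\beta$ there is a $\Delta_0<1$ with
the following property. If $\Delta_0<\Delta<1$ and there is no single hump
soliton at $\Delta$, then on the surface $E=0$ the map $T$ has an invariant set
of topological entropy at least $\ln(\nu/7)$, has a hyperbolic horseshoe, and
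is nonintegrable. The excluded values of $\Delta$ are isolated. If
$\Theta\ne0$, and in particular under condition (\ref{cond}), $\Delta_0$ can be
chosen so that no value is excluded.}

\subsection{Multiple Hump Solitons}

The successive crests of the unstable separatrix are $\zeta_0=i$ and
$\zeta_k=T^k(i)$. If $\zeta_k$ is real, then $\dot a=\dot V=0$ at that crest.
The solution is even about it, and is a soliton with $2k+1$ humps. If
$\Pi(\zeta_k)$ is real, then $a=\dot V=0$ at the following node. About this
node $a$ is odd and $V$ is even, and the solution is a soliton with $2k+2$
humps. We now vary $\nu$ to meet these conditions.

Take any large $\nu_1$. By (I) the set of $\nu>\nu_1$ with $\delta\ne0$ is not
empty, and we work in one of its component intervals. There $\theta$ is
continuous. It tends to infinity at the right end, whether that end is a zero of
$\delta$ or is infinite.

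By Eqs.~(\ref{map}) and (\ref{phase}), the arguments of $\Pi(\zeta_0)$ and of
$\zeta_1-i$ are $-\theta+O(1)$ and $-2\theta+O(1)$. Both make arbitrarily many
turns. So $\Pi(\zeta_0)$ is real for some $\nu$. Since $|\zeta_1-i|>1$, the
point $\zeta_1$ is also real for some $\nu$. This gives solitons with two and
three humps. Moreover, as in the previous subsection, $\zeta_1$ traces a
crossing while $\nu$ runs over some closed interval ${\cal J}_1$. On
${\cal J}_1$ the point $\zeta_1$ stays in the right half plane, so $\theta$
varies there only by $O(1)$.

Suppose that $\zeta_k$ traces a crossing over an interval
${\cal J}_k\subset{\cal J}_1$. Then $\nu\ln(|\zeta_k+i|/2)$ takes values below
$-\nu_1\ln(4/3)$ and above $\nu_1\ln(5/4)$, while $\theta$ and
$\arg(\zeta_k+i)$ vary by $O(1)$. The constants here do not depend on $k$. So
$\Pi(\zeta_k)$ and $\zeta_{k+1}-i$ again make several turns. This gives
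solitons with $2k+2$ and $2k+3$ humps, and an interval
${\cal J}_{k+1}\subset{\cal J}_k$ over which $\zeta_{k+1}$ traces a crossing.
By induction every number of humps $n\ge2$ occurs.

The double hump solitons can be located more precisely. One exists exactly when
$T(i)=-i$, which by Eq.~(\ref{defT}) means that $\Pi(i)$ is real. Thus a
continuous function of the form $\theta+O(1)$ must equal $\pi j$ for an integer
$j$. If $\Theta\ne0$, Eq.~(\ref{delta}) gives
\[
\theta={\pi\nu^2\over2}-2\nu\ln\nu+\nu\ln{\ell\over2\pi|\Theta|}+o(\nu).
\]
Every large $j$ is then attained, and only at values
$\nu^2=2j+O(\sqrt j\ln j)$. Since $1-\Delta=\beta\Omega^2/\nu^2$, we arrive at
our last result:

\medskip
\noindent{\bf (V)} {\it For all $M$ and $\beta$ and every $n\ge2$, solitons
with exactly $n$ humps of alternating sign exist for a sequence of values of
$\Delta$ tending to $1$. If $\Theta\ne0$, the values close to $1$ that admit a
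double hump soliton satisfy
\begin{equation}
1-\Delta={\beta(1-M^2)\over2M^2\,j}
\Big[1+O\Big({\ln j\over\sqrt j}\Big)\Big],
\end{equation}
where $j$ is the integer phase index defined above, and every large index
occurs.}

\section{Final Conclusions}

We have analyzed the stationary equations for coupled laser and ion acoustic
waves without truncating their nonlinearities. The single hump solitons of the
adiabatic theory do not form a continuous family of exact solutions at any
subsonic speed. A hump generally leaves behind an exponentially small ion
acoustic oscillation, which forces the envelope through a node and into a new
hump of opposite sign. At special frequencies the oscillations left by several
humps cancel, and a soliton results. The same mechanism produces chaos
arbitrarily close to the plasma frequency.

These results are compatible with the regular maps displayed in
Ref.~\cite{riz97}, because the chaotic set constructed here has the size of the
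splitting. For $M=0.9$, $\beta=100$ and $\Delta=0.98$, the exponential factor
in Eq.~(\ref{split}) is below $10^{-23}$. The transition found near
$\Delta\approx(7+M^2)/8$ should be read as the onset of large scale chaos.

Some questions remain open. We have not computed $\Delta_0$, so we do not claim
that a particular value such as $\Delta=0.98$ lies in the range of (IV). We
have not decided whether the isolated single hump solitons allowed by (I) and
(III) actually occur, nor whether $\Theta$ vanishes at some low Mach number.
Finally, all our statements concern stationary profiles, and the stability in
time of the multiple hump solitons requires a separate study.

\end{document}
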